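\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cexp}{\C_{\exp}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\PGL}{\mathrm{PGL}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\title{Existential closedness for almost all coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a count of dimensions is the only obstruction to solving a system
of exponential polynomial equations with prescribed algebraic exponents and
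generic coefficients. In particular, the conclusion of Zilber's
exponential-algebraic closedness conjecture holds for almost every image of any
rotund variety under M\"obius transformations of its multiplicative coordinates.
\end{abstract}

\section{Introduction}

Zilber developed quasiminimal excellent classes \cite{Zil05a} as a way of
understanding the complex exponential field $\Cexp$. He used them to single out
a pseudoexponential field, and conjectured that it is isomorphic to $\Cexp$
\cite{Zil05b}. Bays, Hart, Hyttinen, Kes\"al\"a and Kirby \cite{BHHKK} proved
that excellence is automatic, which leaves the task of checking the remaining
axioms in $\C$. By work of Kirby and Zilber \cite{KZ14}, it is enough to have
Schanuel's conjecture, the conjecture on intersections with tori, and
\emph{exponential-algebraic closedness}: the statement that every free and
rotund subvariety of $\C^n\times(\C^\times)^n$ meets the graph of $\exp$. Bays
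and Kirby \cite{BK18} showed that this last statement alone makes $\Cexp$
quasiminimal. Proofs of the two arithmetic conjectures have recently been
announced (we use neither), but exponential-algebraic closedness is open; see
\cite{Asl26} for a recent account.

The known cases restrict the geometry of the variety. They include varieties
which project dominantly to $\C^n$ \cite{BM17,DFT18,AKM23}, varieties whose
projection to $\C^n$ is a curve \cite{MM24}, and products of a linear space with
a subvariety of the torus \cite{Zil02,Gal23}. No purely formal argument can
work. Fatou--Bieberbach maps give nondegenerate systems of entire equations
which are unsolvable for an open set of parameters, and Dembner \cite{Dem26} has
constructed an entire function for which quasiminimality fails.

In this paper we leave the geometry arbitrary and instead take the coefficients
to be generic. Let $X$ be any irreducible affine variety, and consider equations
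\[ \sum_{g\in A_i} p_{i,g}(x)\,e^{g(x)}=0 \qquad (i=1,\dots,n) \]
on $X$. Here each $A_i$ is a fixed finite set of regular functions, and the
$p_{i,g}$ range over a fixed finite-dimensional space $L_i$ of regular
functions. We prove that almost every such system has a solution unless some $j$
of the equations depend on fewer than $j$ algebraically independent functions
(Corollary~\ref{polys}). When there are no exponentials this is a familiar
criterion from the theory of Newton polytopes \cite{Ber75,KK10}. The case of
linear exponents and constant coefficients goes back to Kazarnovskii
\cite{Kaz81}.

It follows that for \emph{every} rotund variety $V$, and almost every tuple of
M\"obius transformations $\gamma_j$, there is a point of $V$ with
$w_j=\gamma_j(e^{z_j})$ for all $j$ (Corollary~\ref{eac}). The dimension and the
depth to which exponentials are nested are unrestricted, and the additive
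coordinates are not moved. The same holds with $\exp$ replaced by any
nonconstant meromorphic functions whose spherical derivatives grow polynomially.

This falls short of Zilber's conjecture, which is the case where each $\gamma_j$
is the identity, and we do not prove that $\Cexp$ is quasiminimal.
Remark~\ref{gap} shows where the method stops.

The proof compares two estimates. If a set of systems of positive measure had no
solutions, we could multiply $N$ choices of each equation together and still
have no solution. Proposition~\ref{lower} shows that the products would stay
away from zero at a polynomial rate, with exponent $O(\log N)$.
Proposition~\ref{near} shows that the exponent must be at least a fixed multiple
of $N$. Playing many omitted targets against a small error term is the idea
behind the defect relation of Nevanlinna theory. Unlike the classical
equidistribution theorems in several variables (see \cite{SW81}), our argument
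needs no comparison between intermediate growth functions. We use the Koszul
complex as H\"ormander did \cite{Hor67}; residues were applied to exponential
polynomials by Berenstein and Yger \cite{BY95}. The other ingredients are the
extension theorem of Ohsawa and Takegoshi \cite{OT87} and a simple case of
Yomdin's quantitative Sard theorem \cite{Yom83}.

\section{Statement of main result}

All varieties are over $\C$, and $|\cdot|$ is the Euclidean norm. ``Almost
every'' refers to Lebesgue measure. For functions $f,g$ we write $f\lesssim g$
if $f$ is at most a constant multiple of $g$.

\begin{defn}
Let $\mathbf e$ be a finite tuple of entire functions on $\C^r$ with no common
zero, and let $\theta=\log|\mathbf e|$. We call $\mathbf e$ \emph{moderate} if
there are constants $C,\kappa>0$ such that:
\begin{enumerate}[M1.]
\item $|d\mathbf e(u)|\le(2+|u|)^C|\mathbf e(u)|$ for all $u\in\C^r$.
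\item There is a plurisubharmonic function $\theta'$ on $\C^r$ with
\[ \theta-C\log(2+|u|)\le\theta'\le\theta-\kappa\log(1+|u|). \]
\end{enumerate}
\end{defn}

It is enough to check M1 up to a constant factor and M2 up to additive
constants.

\begin{lemma}\label{examples}
The following tuples are moderate.
\begin{enumerate}[(i)]
\item $(1,u_1,\dots,u_r)$.
\item A suitable pair $(f_0,f_1)$ with $f_1/f_0=f$, where $f$ is any nonconstant
meromorphic function on $\C$ whose spherical derivative $f^\#=|f'|/(1+|f|^2)$ is
bounded by a polynomial in $|z|$.
\item $(1,e^{u_1},\dots,e^{u_r})$.
\item The tuple $\mathbf e(u)\otimes\tilde{\mathbf e}(\tilde u)$ of pairwise
products on $\C^{r+\tilde r}$, where $\mathbf e$ and $\tilde{\mathbf e}$ are
moderate.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) take $\theta'=0$, and for (iv) add the two functions $\theta'$.

For (ii), start with any pair $\mathbf e=(f_0,f_1)$ of entire functions without
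common zeros whose ratio is $f$. Then $\mathbf e'$ is the sum of
$2\theta_z\mathbf e$ and an orthogonal vector of length $f^\#|\mathbf e|$, and
$\Phi:=\theta_{z\bar z}=\frac12(f^\#)^2$. For large $k$ the function
\[ g(z)=\frac1\pi\int_\C\Bigl(\frac{1+z\bar\zeta}{1+|\zeta|^2}\Bigr)^k
\frac{\Phi(\zeta)}{z-\zeta}\,dA(\zeta) \]
is $O((1+|z|)^k)$ and satisfies $g_{\bar z}=\Phi$. So $\theta_z-g=h'/2$ for an
entire function $h$. After multiplying $\mathbf e$ by $e^{-h}$ we have
$\theta_z=g$, which gives M1. Now choose $a_0,a_1$ with $f(a_0)\ne f(a_1)$, and
independent linear combinations $g_0,g_1$ of $f_0,f_1$ with $g_k(a_k)=0$. The
entire functions $g_k/(z-a_k)$ have no common zero, so
\[ \theta'=\log\Bigl(\Bigl|\frac{g_0}{z-a_0}\Bigr|
+\Bigl|\frac{g_1}{z-a_1}\Bigr|\Bigr)=\theta-\log(1+|z|)+O(1). \]
This function is subharmonic, so M2 holds.

In (iii), M1 is clear. The construction just given, applied to $(1,e^\zeta)$,
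yields a subharmonic function
$\lambda(\zeta)=\max(\re\zeta,0)-\log(1+|\zeta|)+O(1)$. We may assume $r\ge1$.
Put $u_0=0$ and
\[ \theta'=\max_{0\le a\le r}\Bigl(\re u_a+\frac1r\sum_{b\ne a}
\lambda(u_b-u_a)\Bigr). \]
Up to $O(1)$, the term with index $a$ is the average over $b\ne a$ of
\[ \max(\re u_a,\re u_b)-\log(1+|u_b-u_a|). \]
We have $\theta=\max_a\re u_a+O(1)$ and $\max_b|u_b-u_a|\ge\frac12\max_b|u_b|$,
which gives the upper bound in M2. The lower bound comes from an index $a$
maximizing $\re u_a$.
\end{proof}

Let $X$ be an irreducible affine variety. For $i=1,\dots,n$ let
$u_i:X\to\C^{r_i}$ be a morphism and let $\mathbf e_i:\C^{r_i}\to\C^{d_i}$ be
moderate. For $I\subseteq\{1,\dots,n\}$ write $u_I=(u_i)_{i\in I}$. Each
$c=(c_1,\dots,c_n)\in\prod_i\C^{d_i}$ gives a system of equations on $X$:
\begin{equation}\label{system}
c_i\cdot\mathbf e_i(u_i(x))=0\qquad(i=1,\dots,n).
\end{equation}

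\begin{theorem}\label{main}
If $\dim u_I(X)\ge|I|$ for every $I$, then \eqref{system} has a solution for all
$c$ in an open set whose complement has measure zero. Otherwise, for almost
every $c$ it has no solution.
\end{theorem}

We say that the data are in \emph{standard position} if $X$ is smooth of
dimension $n$ and we are given an \'etale morphism
$t=(t_1,\dots,t_n):X\to\C^n$ such that, whenever $|I|=j$, the field $\C(X)$ is
algebraic over $\C(u_I,t_{j+1},\dots,t_n)$. We then fix a closed embedding
$X\subseteq\C^m$ and put
\[ \rho(x)=2+|x|^2,\qquad\theta_i=\log|\mathbf e_i\circ u_i|,\qquad
\theta_I=\sum_{i\in I}\theta_i. \]
A \emph{system of degree $N$} is a tuple $P=(P_1,\dots,P_n)$ of holomorphic
functions on $X$ with $|P_i|\lesssim e^{N\theta_i}$. Its \emph{size} is the
function
\[ \|P\|=\max_i|P_i|e^{-N\theta_i}. \]

We deduce the theorem from Propositions~\ref{near} and~\ref{lower}, which are
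proved below.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\dim u_I(X)<|I|$. Then $u_I(X)$ is covered by finitely many
complex manifolds of dimension less than $|I|$. Over each of them, the tuples
$(c_i)_{i\in I}$ satisfying the equations indexed by $I$ form a vector bundle of
rank $\sum_{i\in I}d_i-|I|$. Its total space has dimension less than
$\sum_{i\in I}d_i$, so its image in $\prod_{i\in I}\C^{d_i}$ is null.

Now suppose that all the inequalities hold, and let $l=\dim X\ge n$. Choose a
smooth point $x$ at which every $du_I$ has rank at least $|I|$. Choose regular
functions $t_1,\dots,t_l$ whose differentials form a generic basis of the
cotangent space at $x$. If $|I|=j$ then $du_I,dt_{j+1},\dots,dt_l$ span this
space. Replace $X$ by the component through $x$ of the subvariety where
$t_k=t_k(x)$ for all $k>n$, and then by a small affine neighbourhood of $x$. The
data are now in standard position, and it is enough to find solutions on the new
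$X$.

Let $E$ be the set of $c$ for which \eqref{system} has no nonsingular solution.
It is closed, by the implicit function theorem. If it has positive measure,
Proposition~\ref{lower} gives a constant $K'$ and, for each $N\ge2$, a system of
degree $N$ with $\|P\|\gtrsim\rho^{-K'\log N}$. By Proposition~\ref{near} there
is then a constant $K$ such that $N<K(K'\log N+1)$ for all $N\ge2$. This is
impossible, so $E$ is null.
\end{proof}

From now until Section~\ref{rotund}, the data are in standard position. The
letter $C$ denotes constants which depend only on the data and may change from
line to line. The constant implied by $\lesssim$ may depend on $N$ and on the
functions involved, but exponents written $C$ never do.

\section{Charts}

We differentiate with respect to the local coordinates $t$. Let $q$ be a nonzero
regular function on $X$, let $X'=\{q\ne0\}$, and put $\rho'=\rho+|q|^{-2}$.
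Every regular function on $X'$ is bounded by a power of $\rho'$.

\begin{lemma}\label{charts}
There is $C_0$ with the following property. If $x\in X'$ and
$0<r\le\rho'(x)^{-C_0}$, then $t$ maps a neighbourhood $B\subseteq X'$ of $x$
biholomorphically onto the ball of radius $r$ about $t(x)$, and for $y\in B$ we
have $\frac12\le\rho'(y)/\rho'(x)\le2$ and
\[ |\mathbf e_i(u_i(y))-\mathbf e_i(u_i(x))|\le
\frac{|\mathbf e_i(u_i(x))|}{2d_i}\qquad(i=1,\dots,n). \]
The same holds for $X$ and $\rho$.
\end{lemma}
\begin{proof}
Embed $X'$ as a closed subvariety of $\C^{m+1}$ by $(x,1/q)$. The commuting
vector fields $\partial/\partial t_k$ are regular, so they are restrictions of
polynomial vector fields. If $C_0$ is large, their flows from $x$ exist for
complex times up to $\rho'(x)^{-C_0}$ and together move $x$ by less than $1/10$.
Composing the flows gives the required inverse of $t$. By M1 we have
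$|d(\mathbf e_i\circ u_i)|\le\rho^C|\mathbf e_i\circ u_i|$, so the last
inequality holds after increasing $C_0$. The argument for $X$ is the same.
\end{proof}

We call $B$ a \emph{chart} with centre $x$. The part of $B$ lying over the ball
of radius $r/2$ is the corresponding \emph{half-chart}. Each $\theta_i$ varies
by a bounded amount on a chart. By M1 and Cauchy's estimates, any system $P$ of
degree $N$ satisfies
\begin{equation}\label{derivs}
|d\theta_i|\le\rho^C,\qquad|dP_i|\lesssim\rho^Ce^{N\theta_i}.
\end{equation}

\begin{lemma}\label{volume}
There is $C$ such that:
\begin{enumerate}[(i)]
\item For each $R\ge2$, the set $\{\rho\le R\}$ is covered by at most $R^C$
half-charts of $X$.
\item If $1\le j\le n$ and $Y$ is a component of a fibre of
$(t_{j+1},\dots,t_n)$, then $\rho^{-C}(1+|t_j|^{-1})$ is integrable on $Y$ for
the measure pulled back from Lebesgue measure by $(t_1,\dots,t_j)$.
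\end{enumerate}
\end{lemma}
\begin{proof}
The fibres of $t$ have bounded size and $|t|\le\rho^C$, which gives (ii). For
(i), put $r=R^{-C_0}$ and cover $t(\{\rho\le R\})$ by $R^C$ balls of radius
$r/8$. If $\rho(x)\le R$ and $t(x)$ is in one of these balls, then $x$ lies on a
sheet of $t$ over that ball. The sheet is contained in the half-chart of radius
$r/2$ about $x$, and the number of sheets over each ball is bounded.
\end{proof}

\section{Extension from slices}

We first choose a flag of subvarieties of $X$. We define nonzero regular
functions $q_n=1,q_{n-1},\dots,q_0$ by downward recursion, writing
$X_j=\{q_j\ne0\}$ and $\rho_j=\rho+|q_j|^{-2}$.

Suppose $q_j$ is defined, $j\ge1$, and let $|I|=j$. The coordinates of $x$ and
the function $1/q_j$ are algebraic over the ring
$S=\C[u_I,t_{j+1},\dots,t_n]$. So there is a nonzero $h\in S$ whose products
with them are all integral over $S$. The roots of a monic polynomial are
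polynomially bounded in terms of its coefficients. Hence $h_I=h^2$ satisfies
\begin{equation}\label{finite}
|h_I|\,\rho_j\lesssim(1+|u_I|+|t_{j+1}|+\dots+|t_n|)^M\quad\text{on }X_j
\end{equation}
for some constant $M$. Put $q_{j-1}=q_j\prod_{|I|=j}h_I$.

Now choose $x_0\in X_0$, and translate $t$ so that $t(x_0)=0$. Let $Y_j$ be the
component through $x_0$ of $\{t_{j+1}=\dots=t_n=0\}\subseteq X$. We have smooth
affine varieties
\[ \{x_0\}=Y_0\subset Y_1\subset\dots\subset Y_n=X, \]
and $Y_j\cap X_j$ is dense in $Y_j$. The hypersurface $Y_j\cap\{t_j=0\}$ is
smooth, and $Y_{j-1}$ is one of its components.

We use the following form of the Ohsawa--Takegoshi theorem. It is
\cite[Theorem~4.1]{Dem00} for the trivial line bundle with
$|s|^2=e^{-2}|\tau|^2/(1+|\tau|^2)$, extended to singular weights by the usual
regularization on Stein manifolds.

\begin{fact}\label{OT}
Let $Y$ be a Stein manifold of dimension $j$, let $\Psi$ be plurisubharmonic on
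$Y$, and let $\tau$ be a holomorphic function with $d\tau$ nowhere zero on
$Y'=\{\tau=0\}$. Let $\alpha$ be a holomorphic $(j-1)$-form on $Y'$ with
$\int_{Y'}|\alpha|^2e^{-\Psi}<\infty$, where the integrand is read as $0$
wherever $\alpha=0$. Then there is a holomorphic $j$-form $\beta$ on $Y$, equal
to $\alpha\wedge d\tau$ along $Y'$, with
\[ \int_Y|\beta|^2e^{-\Psi}(1+|\tau|^2)^{-2}<\infty. \]
\end{fact}

The next lemma is the only place where M2 is used. It says that any $j$ of our
weights can pay for polynomial decay in every direction on $Y_j$, with an
exponent proportional to $N$.

\begin{lemma}\label{extension}
There is a constant $A\ge1$ with the following property. Let $|I|=j\ge1$, let
$b\ge1$ and let $N\ge Ab$. Suppose $\psi$ is holomorphic on $Y_{j-1}$ and
\[ |\psi|\lesssim e^{N\theta_I}\rho_{j-1}^{-Ab}\quad\text{on }
Y_{j-1}\cap X_{j-1}. \]
Then $\psi$ extends to a holomorphic function $\phi$ on $Y_j$ which vanishes on
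the other components of $Y_j\cap\{t_j=0\}$ and satisfies
\[ |\phi|\lesssim e^{N\theta_I}\rho_j^{-b}\quad\text{on }Y_j\cap X_j. \]
\end{lemma}
\begin{proof}
Let $\theta'_I$ be the sum over $i\in I$ of the functions given by M2, pulled
back by the $u_i$. We may use the same $\kappa$ for all $i$. Then
\[ \theta_I-C\log\rho\le\theta'_I\le\theta_I-\kappa\log(1+|u_I|). \]
Put $b'=b+C_1$, where $C_1$ is chosen below, and put $s=Mb'/\kappa$. If $A$ is
large then $s\le N$, and so
\[ \Theta=(N-s)\theta_I+s\theta'_I+b'\log|h_I| \]
is plurisubharmonic on $Y_j$. Since $t_{j+1},\dots,t_n$ vanish on $Y_j$,
\eqref{finite} gives
\begin{equation}\label{upper}
e^\Theta\lesssim e^{N\theta_I}\rho_j^{-b'}\quad\text{on }Y_j\cap X_j.
\end{equation}
Since $1/h_I$ is regular on $X_{j-1}$, we also have
\[ e^\Theta\gtrsim e^{N\theta_I}\rho_{j-1}^{-Cb'}\quad\text{on }
Y_{j-1}\cap X_{j-1}. \]
So if $A$ is large then $|\psi|^2e^{-2\Theta}$ is integrable on $Y_{j-1}$, by
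Lemma~\ref{volume}(ii) if $j>1$ and trivially if $j=1$.

Extend $\psi$ by zero to the other components of $Y_j\cap\{t_j=0\}$. We identify
functions with forms of top degree using the coordinates $t$, and apply
Fact~\ref{OT} with $\Psi=2\Theta$ and $\tau=t_j$. By \eqref{upper}, the
resulting extension $\phi$ satisfies
\[ \int_{Y_j\cap X_j}|\phi|^2e^{-2N\theta_I}\rho_j^{2b'}(1+|t_j|^2)^{-2}
<\infty. \]
For $x\in Y_j\cap X_j$, apply the mean value inequality to $|\phi|^2$ on the
intersection of $Y_j$ with the chart of radius $\rho_j(x)^{-C_0}$ about $x$.
This gives $|\phi|\lesssim e^{N\theta_I}\rho_j^{C_2-b'}$, where $C_2$ depends
only on the data and not on $C_1$. Take $C_1=C_2$, and then choose $A$.
\end{proof}

Let $\Lambda=\bigoplus_j\Lambda^j$ be the exterior algebra over $\C$ on
generators $\varepsilon_1,\dots,\varepsilon_n$, with its usual basis
$(\varepsilon_I)$. We identify a system $P$ with $\sum_iP_i\varepsilon_i$, and
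we put $t_0=1$.

\begin{lemma}\label{chain}
There is a constant $A'$ with the following property. Let $b\ge1$, let
$N\ge A'b$, and let $P$ be a system of degree $N$. Then there are holomorphic
maps $\phi_j=\sum_{|I|=j}\phi_I\varepsilon_I:Y_j\to\Lambda^j$ for $0\le j\le n$
such that $\phi_0=1$ and, for $j\ge1$:
\begin{enumerate}[(i)]
\item $|\phi_I|\lesssim e^{N\theta_I}\rho^{-b}$ on $Y_j$.
\item $\phi_j=P\wedge\phi_{j-1}/t_{j-1}$ on $Y_{j-1}$, and $\phi_j=0$ on the
other components of $Y_j\cap\{t_j=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $C_0$ as in Lemma~\ref{charts} for all the $X_j$. Put $b_n=b$ and
$b_{j-1}=Ab_j+C_0$, and choose $A'$, independently of $b$, so that
$A'b\ge Ab_1$. We construct $\phi_j$ by induction, with
$|\phi_I|\lesssim e^{N\theta_I}\rho_j^{-b_j}$ on $Y_j\cap X_j$. This implies (i)
by continuity. For $j=1$, apply Lemma~\ref{extension} to the values $P_i(x_0)$.

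Let $j\ge2$ and put $\xi=P\wedge\phi_{j-1}$ on $Y_{j-1}$. Since $P\wedge P=0$,
property (ii) for $\phi_{j-1}$ shows that $\xi$ vanishes on
$Y_{j-1}\cap\{t_{j-1}=0\}$. So $\xi/t_{j-1}$ is holomorphic. The coefficients of
$\xi$ satisfy $|\xi_I|\lesssim e^{N\theta_I}\rho_{j-1}^{-b_{j-1}}$, and we claim
that
\[ |\xi_I/t_{j-1}|\lesssim e^{N\theta_I}\rho_{j-1}^{C_0-b_{j-1}}
=e^{N\theta_I}\rho_{j-1}^{-Ab_j}. \]
Let $x\in Y_{j-1}\cap X_{j-1}$ and $r=\rho_{j-1}(x)^{-C_0}$. The bound at $x$ is
immediate if $|t_{j-1}(x)|\ge r/4$. Otherwise consider the disc of radius $r/2$
about $x$ in the direction $t_{j-1}$, inside the chart at $x$. On its boundary
$|t_{j-1}|\ge r/4$, so the maximum principle gives the bound. Now apply
Lemma~\ref{extension} to each $\xi_I/t_{j-1}$.
\end{proof}

\section{Approximate zeros}

We show that every system of large degree comes very close to having a zero. No
genericity is assumed here.

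\begin{prop}\label{near}
There is a constant $K$ such that if $a\ge0$ and $P$ is a system of degree $N$
with $\|P\|\gtrsim\rho^{-a}$ on $X$, then $N<K(a+1)$.
\end{prop}
\begin{proof}
Put $p_i=P_ie^{-N\theta_i}$, and define smooth functions
\[ \sigma_i=e^{-N\theta_i}\,\frac{\bar p_i}{|p_1|^2+\dots+|p_n|^2}. \]
Then $\sum_iP_i\sigma_i=1$, and hence $\sum_iP_i\,\dbar\sigma_i=0$. By
\eqref{derivs} we have $|dp_i|\lesssim\rho^C$, so
\begin{equation}\label{sigma}
|\sigma_i|+|\dbar\sigma_i|\lesssim e^{-N\theta_i}\rho^{C+2a}.
\end{equation}

Let $D$ be the algebra homomorphism from $\Lambda$-valued functions to
differential forms which is linear over functions and sends $\varepsilon_i$ to
$\dbar\sigma_i$. Let $\iota$ be the contraction with
$\iota(\varepsilon_i)=\sigma_i$, and put $B=D\circ\iota$. Thus if
$I=\{i_1<\dots<i_j\}$ then
\[ B(\varepsilon_I)=\sum_{k=1}^j(-1)^{k-1}\sigma_{i_k}
\bigwedge_{l\ne k}\dbar\sigma_{i_l}. \]
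The following identities hold on any complex submanifold of $X$, for holomorphic
$\xi$ with values in $\Lambda^j$:
\begin{enumerate}[(a)]
\item $\dbar B(\xi)=jD(\xi)$.
\item $B(P\wedge\xi)=D(\xi)$.
\item If $j=n$ then $D(\xi)=0$.
\end{enumerate}
Indeed, (a) follows from the formula for $B(\varepsilon_I)$. For (b), we have
$\iota(P\wedge\xi)=\xi-P\wedge\iota\xi$ and $D(P)=0$. For (c), the relation
$D(P)=0$ makes the $n$ forms $\dbar\sigma_i$ linearly dependent at each point,
because $P$ has no zero.

Let $b=K_0(a+1)$ for a large constant $K_0$, and suppose for a contradiction
that $N\ge A'b$. Take $\phi_j$ as in Lemma~\ref{chain}. The factors
$e^{N\theta_I}$ in Lemma~\ref{chain}(i) cancel against those in \eqref{sigma}.
So on $Y_j$ we have
\[ |B(\phi_j)|+|D(\phi_j)|\lesssim\rho^{\,n(C+2a)-b}. \]
By choosing $K_0$ we can make this exponent smaller than any prescribed
constant. In particular, by Lemma~\ref{volume}(ii), the integrals
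\[ J_j=\int_{Y_j}D(\phi_j)\wedge\frac{dt_1\wedge\dots\wedge dt_j}{t_j}
\qquad(1\le j\le n) \]
converge absolutely. Put $J_0=\phi_0=1$.

For a smooth compactly supported $(0,j-1)$-form $\beta$ on $Y_j$, the
Cauchy--Pompeiu formula gives
\[ \int_{Y_j}\dbar\beta\wedge\frac{dt_1\wedge\dots\wedge dt_j}{t_j}
=\pm2\pi i\int_{Y_j\cap\{t_j=0\}}\beta\wedge dt_1\wedge\dots\wedge dt_{j-1}, \]
where the sign depends only on $j$. Take $\beta=\chi(\rho/R)B(\phi_j)$, where
$\chi$ is smooth, equal to $1$ on $[0,1]$ and zero on $[2,\infty)$. The
derivative of $\chi(\rho/R)$ is supported in $\{\rho\ge R\}$ and is $O(\rho^C)$
uniformly in $R$. So its contribution tends to $0$ as $R\to\infty$, if $K_0$ is
large. By (a), the left side tends to $jJ_j$. By Lemma~\ref{chain}(ii) only
$Y_{j-1}$ contributes to the right side, and there
$B(\phi_j)=D(\phi_{j-1})/t_{j-1}$ by (b). Therefore
\[ jJ_j=\pm2\pi i\,J_{j-1}\qquad(1\le j\le n). \]
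Hence $J_n\ne0$, whereas (c) gives $J_n=0$. So we may take $K=A'K_0$.
\end{proof}

\section{Generic coefficients}

Recall that $E$ is the set of $c$ for which \eqref{system} has no nonsingular
solution. It is invariant under rescaling each $c_i$. So we may regard the $c_i$
as independent random variables, uniformly distributed in the unit balls of the
$\C^{d_i}$. For $v\in\C^{d_i}$ we write
\[ [v]_i=|v\cdot(\mathbf e_i\circ u_i)|\,e^{-\theta_i}, \]
which is a function on $X$.

\begin{lemma}\label{sard}
Let $H$ be a holomorphic map from the unit ball of $\C^n$ to $\C^n$ with
$|H|\le L$, and let $0<\eta<1$. Consider the set of $y\in\C^n$ such that
$|H(x)-y|\le\eta$ for some $|x|\le1/2$, but $H=y$ has no nonsingular solution.
This set has measure $O(\eta)$, with a constant depending only on $n$ and $L$.
\end{lemma}
\begin{proof}
The first and second derivatives of $H$ are uniformly bounded on $|x|\le3/4$.
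Let $x,y$ be as in the statement, and let $\delta$ be the least singular value
of $dH(x)$. Suppose $\delta\ge C_3\eta^{1/2}$, where $C_3$ is large. Then
\[ x'\mapsto x'-dH(x)^{-1}(H(x')-y) \]
is a $\frac12$-contraction of the closed ball of radius $2\eta/\delta$ about $x$
into itself. Its fixed point is a nonsingular solution, which is excluded. So
$\delta<C_3\eta^{1/2}$.

Cover $\{|x|\le1/2\}$ by $O(\eta^{-n})$ sets of diameter $\eta^{1/2}$. If one of
these sets contains a point at which $\delta<C_3\eta^{1/2}$, we expand $H$ about
that point. The $\eta$-neighbourhood of the image of the set then lies in a
polydisc with $n-1$ radii $O(\eta^{1/2})$ and one radius $O(\eta)$, in suitable
unitary coordinates. This has measure $O(\eta^{n+1})$, and we sum over the
covering.
\end{proof}

\begin{lemma}\label{BC}
There are constants $a_0,a_1$ such that:
\begin{enumerate}[(i)]
\item For almost every $c\in E$ we have $\max_i[c_i]_i\gtrsim\rho^{-a_0}$.
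\item For each $i$, each $l>n$ and almost all $v_1,\dots,v_l$ in the unit ball
of $\C^{d_i}$, we have $\max_k[v_k]_i\gtrsim\rho^{-a_1/(l-n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a chart of $X$ with centre $x$, and rescale it to the unit ball. The
constants below do not depend on the chart.

For (i), let $g_i$ be a component of $\mathbf e_i\circ u_i$ of largest modulus
at $x$. By Lemma~\ref{charts}, $|g_i|$ is comparable to $e^{\theta_i}$ on the
chart. Dividing the $i$th equation by $g_i$ puts \eqref{system} in the form
$H=y$. Here $-y_i$ is the coefficient of $g_i$, and $H$ is a uniformly bounded
holomorphic map depending only on the other coefficients. By Lemma~\ref{sard}
and Fubini's theorem, the probability that $c\in E$ and $\max_i[c_i]_i\le\eta$
somewhere on the half-chart is $O(\eta)$. By Lemma~\ref{volume}(i), the
probability that this happens somewhere on $\{\rho\le R\}$ is $O(R^C\eta)$. Take
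$\eta=\epsilon R^{-C-1}$ and sum over $R=2,4,8,\dots$. Outside an event of
probability $O(\epsilon)$, every $c\in E$ satisfies
$\max_i[c_i]_i\ge\epsilon(2\rho)^{-C-1}$ on $X$. Now let $\epsilon\to0$.

For (ii), the map $e^{-\theta_i(x)}\mathbf e_i\circ u_i$ is uniformly Lipschitz
on the rescaled half-chart, and its norm is comparable to $1$. Choose an
$\eta$-net in the half-chart with $O(\eta^{-2n})$ points. If all the $[v_k]_i$
are at most $\eta$ at some point, they are all $O(\eta)$ at a point of the net.
At a given point this has probability $O(\eta^{2l})$, with a constant depending
on $l$. So the probability that $\max_k[v_k]_i\le\eta$ somewhere on
$\{\rho\le R\}$ is $O(R^C\eta^{2(l-n)})$. Take
$\eta=\epsilon R^{-(C+1)/(2(l-n))}$ and conclude as before.
\end{proof}

\begin{prop}\label{lower}
Suppose $E$ has positive measure. Then there is a constant $K'$ such that, for
every $N\ge2$, some system $P$ of degree $N$ satisfies
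$\|P\|\gtrsim\rho^{-K'\log N}$.
\end{prop}
\begin{proof}
Let $\mu>0$ be the probability of $E$. Choose $c_{i,k}$ independently in the
unit ball of $\C^{d_i}$, for $i\le n$ and $k\le N$. Applying Jensen's inequality
once for each $i$, we see that with probability at least $\mu^{N^n}$ all the
tuples $(c_{1,k_1},\dots,c_{n,k_n})$ lie in $E$. (This is the measure form of an
argument of Erd\H os \cite{Erd64}.) So we can fix the $c_{i,k}$ such that
Lemma~\ref{BC}(i) applies to each of these tuples, and Lemma~\ref{BC}(ii)
applies to any $l>n$ of the vectors $c_{i,1},\dots,c_{i,N}$. Only finitely many
estimates are involved, so they hold with a common constant $\epsilon>0$. Put
\[ P_i=\prod_{k=1}^Nc_{i,k}\cdot(\mathbf e_i\circ u_i). \]
This is a system of degree $N$.

Let $x\in X$. There is an index $i$ such that
$[c_{i,k}]_i(x)\ge\epsilon\rho(x)^{-a_0}$ for every $k$. Otherwise we could pick
a failing $k_i$ for each $i$, contrary to Lemma~\ref{BC}(i). For this $i$, list
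the $N$ values $[c_{i,k}]_i(x)$ in increasing order. The first $n$ are at least
$\epsilon\rho(x)^{-a_0}$. For $l>n$, the $l$th is the maximum of the first $l$,
so it is at least $\epsilon\rho(x)^{-a_1/(l-n)}$. Multiplying these bounds gives
\[ \|P\|(x)\ge\epsilon^N\rho(x)^{-na_0-a_1(1+\log N)}. \qedhere \]
\end{proof}

\section{Exponential equations and rotund varieties}\label{rotund}

We now derive the statements made in the introduction. In the first, the
normalizations $1\in L_i$ and $0\in A_i$ can always be arranged by shrinking $X$
and dividing each equation by one of its terms.

\begin{cor}\label{polys}
Let $X$ be an irreducible affine variety. For $i=1,\dots,n$ let $L_i$ be a
finite-dimensional space of regular functions containing $1$, and let $A_i$ be a
finite set of regular functions containing $0$. Consider the systems
\[ \sum_{g\in A_i}p_{i,g}\,e^g=0\qquad(i=1,\dots,n),\qquad p_{i,g}\in L_i. \]
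If $\bigcup_{i\in I}(L_i\cup A_i)$ has transcendence degree at least $|I|$ over
$\C$ for every $I$, then almost every such system has a solution in $X$.
Otherwise almost none has.
\end{cor}
\begin{proof}
Let $1,\ell_1,\dots,\ell_s$ be a basis of $L_i$ and let
$A_i=\{0,g_1,\dots,g_r\}$. Put $u_i=(\ell_1,\dots,\ell_s,g_1,\dots,g_r)$. Let
$\mathbf e_i$ be the tensor product of the tuples (i) and (iii) of
Lemma~\ref{examples}, and apply Theorem~\ref{main}.
\end{proof}

An irreducible locally closed subvariety $V$ of $\C^n\times\C^n$, with
coordinates $(z,w)$, is \emph{broad} if its projection to the coordinates
$(z_j,w_j)_{j\in I}$ has dimension at least $|I|$ for every $I$.

\begin{cor}\label{twists}
Let $f_1,\dots,f_n$ be nonconstant meromorphic functions on $\C$ with
polynomially bounded spherical derivatives. If $V$ is broad, then for all
$\gamma$ in an open subset of $\PGL_2(\C)^n$ of full measure there is
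$(z,w)\in V$ with
\[ w_j=\gamma_j(f_j(z_j))\qquad(j=1,\dots,n). \]
If $V$ is not broad, then for almost every $\gamma$ there is no such point.
\end{cor}
\begin{proof}
Write $f_j=f_{j,1}/f_{j,0}$ as in Lemma~\ref{examples}(ii). Apply
Theorem~\ref{main} to each member of a finite affine open cover of $V$, with
$u_j=(z_j,w_j)$ and $\mathbf e_j=(f_{j,0}(z_j),f_{j,1}(z_j))\otimes(1,w_j)$. The
coefficients of the $j$th equation form a $2\times2$ matrix. When it is
invertible, the equation says that $w_j=\gamma_j(f_j(z_j))$ for a corresponding
M\"obius transformation $\gamma_j$. This correspondence identifies invertible
matrices modulo scalars with $\PGL_2(\C)$.
\end{proof}

The hypothesis holds for $\exp$ and for all nonconstant elliptic functions,
whose spherical derivatives are bounded. Since a constructible set is a finite
union of irreducible locally closed varieties, we also obtain a zero--one law.
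For any formula $\Phi(z,w)$ in the language of rings with complex parameters,
the sentence
\[ \exists z\,\exists w\,\Bigl(\Phi(z,w)\wedge\bigwedge_j
w_j=\gamma_j(f_j(z_j))\Bigr) \]
is either true for almost every $\gamma$ or false for almost every $\gamma$.
Which case occurs does not depend on the functions $f_j$.

An irreducible $V\subseteq\C^n\times(\C^\times)^n$ is \emph{rotund} if
$\dim(T\cdot V)\ge\operatorname{rk}T$ for each integer $n\times n$ matrix $T$,
acting linearly on $z$ and multiplicatively on $w$. Taking $T$ diagonal shows
that rotund varieties are broad. We let $\PGL_2(\C)^n$ act on the coordinates
$w$ only.

\begin{cor}\label{eac}
Let $V$ be rotund. For all $\gamma$ in an open subset of $\PGL_2(\C)^n$ of full
measure, $\gamma V$ meets the graph of $\exp$. If $V$ has dimension $n$ and is
defined over a countable field $k$, then for almost every $\gamma$ all the
corresponding points of $V$ are generic over $k$.
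\end{cor}
\begin{proof}
The first statement is Corollary~\ref{twists} for $\gamma^{-1}$. For the second,
$V$ has only countably many proper subvarieties defined over $k$. Their
components have dimension less than $n$, so they are not broad.
\end{proof}

\begin{remark}\label{gap}
The next step towards Zilber's conjecture would be to replace $\PGL_2(\C)$ by
its diagonal subgroup, that is, to solve $w_j=a_je^{z_j}$ on a rotund variety
for almost all $a$. Broadness is not enough for this, as the variety $z_1=z_2$,
$w_1=w_2$ shows. Correspondingly, the pair $(w,e^z)$ is not moderate. On the
curve $w=e^z$, a function $\theta'$ as in M2 would make $\theta'-\re z$ a
real-valued subharmonic function on $\C$ tending to $-\infty$, which is
impossible. To treat that family by our method one would need a substitute for
Lemma~\ref{extension} which uses the full rotundity condition. To pass from
almost all $a$ to $a=(1,\dots,1)$ one would also need to use freeness, which
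plays no part here.
\end{remark}

\end{document}
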